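\documentclass[prb,twocolumn,aps,a4paper]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quarter-quantized notch and exact singular form of the Hall conductance in a quenched Chern insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Hall conductance of a Chern insulator long after a quench, measured with a field that is switched on at a finite rate $2\gamma$. The dc value is known to depend continuously on the post-quench gap parameter $m$, with a logarithmically divergent slope. We show that this logarithm is a subleading part of the singularity. The limits $m\to0$ and $\gamma\to0$ do not commute, and the conductance has a notch at $m=0$ whose depth stays finite as its width shrinks. We determine the depth for any number of bands and any isolated touching of two of them. Under the assumptions that give the known logarithm, it equals $\pm e^2/4h$ times the change of the Chern number, whatever the size of the initial gap. For conic touchings we obtain the singular form to all orders for every initial state with exponentially decaying one-body correlations, including thermal and interacting states. This yields a universal line shape and the general coefficient of the logarithm. In the Haldane model, a sublattice-polarized initial state has zero dc Hall conductance at every gapped point and exactly $\pm e^2/4h$ on the phase boundary.
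\end{abstract}

\maketitle

\section{Introduction}

The Hall conductance of a band insulator in its ground state is $e^2/h$ times the Chern number of the filled bands~\cite{tknn,haldane}. Cold atoms realize such Chern insulators~\cite{jotzu}, and their parameters can be changed faster than the atoms relax. It is then natural to ask what remains of the quantization far from equilibrium.

In the simplest protocol, the ground state of $\hat H_i$ is evolved with a different Hamiltonian $\hat H_f$. The Chern number of the evolving state is conserved~\cite{dalessio,caio15}, but the Hall response is not tied to it. At long times the response is the Berry curvature of $\hat H_f$ weighted with the band occupations~\cite{dehghani,wk,wsk,caio16}. Wang and Kehrein~\cite{wk} and Wang, Schmitt and Kehrein~\cite{wsk} analyzed this conductance, $C_{neq}$ in units of $e^2/h$, for two bands with a conic gap closing. They found it to be continuous in the gap parameter $m$ of $\hat H_f$, with
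\begin{equation}\label{eq:old}
\frac{dC_{neq}}{dm}\sim-\frac{\Delta W}{2|m_i|}\ln|m| .
\end{equation}
Here $2|m_i|$ is the initial gap. $\Delta W$ is the jump of the winding number $W$ of the Green's function, which equals the ground-state Chern number of $\hat H_f$.

Schmitt and Wang~\cite{sw} extended Eq.~(\ref{eq:old}) to two-band Floquet systems, allowed for a rescaled initial velocity, and found jumps for gapless initial states. \"Unal, Mueller and Oktel~\cite{unal} showed that a small symmetric quench across a cone changes the conductance by $2/3$. Integer values are approached for slow ramps with dephasing~\cite{hu}. A pulse applied after a quench to a gapless cone leaves a remnant Hall current~\cite{wilson}, and local observables are also nonanalytic at the transition~\cite{roy}. In equilibrium, Fabbri, Marcelli and Giuliani~\cite{fmg} recently proved for general conic transitions that the critical antisymmetric conductivity is the mean of the two adjacent plateaus. The Hall response at such a critical point has also been probed with atoms~\cite{mittal}.

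As a signature of topology, Eq.~(\ref{eq:old}) has two weaknesses. The singular term $m\ln|m|$ vanishes at the transition, and its coefficient is not quantized. In this paper we keep the switching rate $2\gamma$ of the probe field finite and study the conductance $C(m,\gamma)$ near $m=\gamma=0$. We find a larger singularity which, to our knowledge, has not been reported. Under the assumptions of Ref.~\cite{wsk} it reads
\begin{equation}\label{eq:intro}
C(m,\gamma)=C_c+\sgn(m_i)\,\frac{\Delta W}{4}\,\frac{m^2}{\gamma^2}\ln\Big(1+\frac{\gamma^2}{m^2}\Big)+o(1),
\end{equation}
where $C_c$ is a constant. The curve has a notch (a dip or a peak, depending on the sign) of width $\sim\gamma$ and of quantized depth $\Delta W/4$. The notch is invisible if one first sets $\gamma=0$ and then lets $m\to0$.

We prove three general results. The first gives the depth of the notch for $N$ bands and an arbitrary isolated touching of two of them, however degenerate. The second gives, for conic touchings, the singular part of $C(m,\gamma)$ to all orders. It contains Eqs.~(\ref{eq:old}) and (\ref{eq:intro}) as special cases and covers thermal, interacting and disordered initial states. The third gives conditions under which the depth is exactly quantized.

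The paper is organized as follows. In Sec.~\ref{sec:general} we derive the response from the unitary dynamics. In Sec.~\ref{sec:two} we specialize to two bands and state the main formulas, which we apply to three models in Sec.~\ref{sec:models}. They are proved for $N$ bands in Sec.~\ref{sec:proof}. Quantization and the relation to topological invariants are the subject of Sec.~\ref{sec:top}, and Sec.~\ref{sec:con} concludes.

\section{Hall conductance of the quenched state at a finite probe rate}
\label{sec:general}

We set $\hbar=1$ and consider fermions on a two-dimensional lattice with $N$ orbitals per cell,
\begin{equation}
\hat H_f=\sum_{\vec k}\hat c^\dag_{\vec k}\,\mathcal H(\vec k,m)\,\hat c_{\vec k}.
\end{equation}
The matrix $\mathcal H$ is real analytic in $\vec k$ and $m$, with eigenvalues $\epsilon_\alpha$, eigenprojectors $P_\alpha$ and velocities $v_a=\partial_a\mathcal H$. Here $\partial_a=\partial/\partial k_a$ with $a=x,y$. We assume that the eigenvalues are simple for small $m\neq0$, and also for $m=0$ except at finitely many momenta $\vec q_j$. Except in Sec.~\ref{sec:spin}, exactly two bands touch at each $\vec q_j$. They need not be the bands next to the Fermi energy.

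The Hamiltonian and the total current are quadratic and conserve momentum. The initial state therefore enters the linear response only through
\begin{equation}
\rho_{ll'}(\vec k)=\langle\hat c^\dag_{\vec kl'}\hat c_{\vec kl}\rangle ,
\end{equation}
the Fourier transform of its translation-averaged one-body correlation function. The state need not be pure, Gaussian or translation invariant. We allow $\rho$ to depend on $m$, as it does after a ramp. We always assume that $\rho$ is continuous in $(\vec k,m)$, and for the line shape we assume that it is analytic.

Analyticity in $\vec k$ is equivalent to exponential decay of the averaged correlation function. It holds for unique gapped ground states of short-range Hamiltonians~\cite{hk} and for their Gibbs states at any positive temperature~\cite{hastings}, with or without interactions. It is preserved by a ramp of finite duration with an analytic quadratic Hamiltonian.

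The quench takes place at $t=0$. We apply the vector potential $-\vec E\,e^{2\gamma(t-t_w)}/2\gamma$ and measure the current at time $t_w$, in the thermodynamic limit and to first order in $\vec E$. The Hall conductance is $(\sigma_{yx}-\sigma_{xy})/2$. The diamagnetic term is symmetric and drops out. In units of $e^2/h$, first-order perturbation theory gives
\begin{multline}\label{eq:kubo}
C(m,\gamma;t_w)=\frac{i}{8\pi\gamma}\int_0^{t_w}d\tau\,e^{-2\gamma\tau}\int d^2k\\
\times\Tr\Big\{\rho(t_w-\tau)\big([v_x(\tau),v_y]-[v_y(\tau),v_x]\big)\Big\},
\end{multline}
where $\rho(t)=e^{-i\mathcal Ht}\rho e^{i\mathcal Ht}$ and $v_a(\tau)=e^{i\mathcal H\tau}v_ae^{-i\mathcal H\tau}$.

Let $t_w\to\infty$. The part $P_\alpha\rho(t)P_\beta$ with $\alpha\ne\beta$ carries the phase $e^{-i(\epsilon_\alpha-\epsilon_\beta)t}$. The function $\epsilon_\alpha-\epsilon_\beta$ is analytic away from the $\vec q_j$. Unless it is constant, its gradient is nonzero almost everywhere, and the momentum integral tends to zero by the Riemann--Lebesgue lemma. (For exactly parallel bands one averages over $t_w$.) By dominated convergence in $\tau$, we may thus replace $\rho(t)$ by $\sum_\alpha f_\alpha P_\alpha$ with $f_\alpha=\Tr P_\alpha\rho$. No external decoherence is needed, and the argument also holds at $m=0$. The $\tau$ integral then gives
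\begin{equation}\label{eq:C}
\begin{split}
C(m,\gamma)&=\int d^2k\;I,\\
I&=\frac{i}{2\pi}\sum_{\alpha\neq\beta}f_\alpha\,
\frac{\Tr P_\alpha(v_xP_\beta v_y-v_yP_\beta v_x)}{(\epsilon_\alpha-\epsilon_\beta)^2+4\gamma^2}.
\end{split}
\end{equation}
A real-frequency counterpart was studied in Ref.~\cite{caio16}. For $m\neq0$, $C(m,0)$ is the conductance $C_{neq}(m)$ of Ref.~\cite{wsk}.

We will compare the two iterated limits
\begin{equation}
C_0=\lim_{m\to0}C(m,0),\qquad C_c=\lim_{\gamma\to0}C(0,\gamma).
\end{equation}
$C_c$ is the dc conductance at the critical point. We call $D=C_0-C_c$ the depth of the notch.

\section{Notch of the Hall conductance in a two-band Chern insulator}
\label{sec:two}

For $N=2$ we write
\begin{equation}
\mathcal H=\epsilon+\vec d\cdot\vec\sigma,\qquad \vec n=-\Tr\rho\,\vec\sigma ,
\end{equation}
with $d=|\vec d|$ and $\hat d=\vec d/d$. If the lower band of $\vec d^{\,i}\cdot\vec\sigma$ is filled initially, the pseudospin is $\vec n=\hat d^{\,i}$. In general $f_--f_+=\vec n\cdot\hat d$. The trace in Eq.~(\ref{eq:C}) equals $\pm2i\,\hat d\cdot(\partial_x\vec d\times\partial_y\vec d)$ for $\alpha=\pm$. Therefore
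\begin{equation}\label{eq:two}
I=\frac{(\vec n\cdot\vec d)\;\vec d\cdot(\partial_x\vec d\times\partial_y\vec d)}{4\pi d^2(d^2+\gamma^2)}
=\frac{d^2}{d^2+\gamma^2}\,\frac{\vec n\cdot\vec\Omega}{4\pi},
\end{equation}
where $\vec\Omega=\partial_x\hat d\times\partial_y\hat d$ is parallel to $\hat d$. This vector is a total derivative. For any region $Q$ in which $\vec d\ne0$,
\begin{equation}\label{eq:stokes}
\int_Q d^2k\;\vec\Omega=\frac12\oint_{\partial Q}\hat d\times d\hat d .
\end{equation}

Equation~(\ref{eq:two}) shows where the notch comes from. Close to a cone, $\hat d$ sweeps a hemisphere within a region where $d$ is of order $|m|$. A probe with $\gamma\gg|m|$ misses this region. In the ground state $\vec n$ follows $\hat d$, and the region contributes the area $\pm2\pi$, that is, the conductance $\pm1/2$. After a quench $\vec n$ is nearly constant there, so only the area projected along $\vec n$ counts. For $\vec n$ along the polar axis this area is $\pi$, for either sign of $m$.

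We now state the results precisely. Let $Q_r$ be the square of side $2r$ centered at $\vec q_j$. Define, at $m=0$,
\begin{equation}\label{eq:w}
\vec w_j=\lim_{r\to0}\frac1{2\pi}\oint_{\partial Q_r}\hat d\times d\hat d .
\end{equation}
For Dirac points this is the winding vector of Montambaux \emph{et al.}~\cite{montambaux}.

\emph{Depth.} For continuous $\rho$, the limits $\vec w_j$, $C_c$ and $C_0$ exist, the last one from both sides, and
\begin{equation}\label{eq:depth}
D=\frac14\sum_j\vec n(\vec q_j)\cdot\vec w_j .
\end{equation}

A touching is called conic if the Jacobian of $(\vec k,m)\mapsto\vec d$ is invertible there. This is the generic case, and tilted and anisotropic cones are included. For each small $m$, $d$ then has a unique minimum near $\vec q_j$. At the minimum $\vec d=\mu_j\vec\nu_j$, where $\vec\nu_j$ is the unit vector along $\partial_x\vec d\times\partial_y\vec d$. The local gap is $2|\mu_j(m)|$, and $\mu_j$ is analytic with $\mu_j'(0)\neq0$. The touching changes the Chern number of the lower band by $\Delta C_j=\sgn\mu_j'(0)$. We define two numbers at $(\vec q_j,0)$,
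\begin{equation}\label{eq:pL}
p_j=\vec n\cdot\vec\nu_j,\qquad
\Lambda_j=\sum_{ab}g^{ab}\,\partial_a\vec d\cdot\partial_b\vec n ,
\end{equation}
where $g^{ab}$ is the inverse of $g_{ab}=\partial_a\vec d\cdot\partial_b\vec d$. The first is the occupation difference $f_--f_+$ at the band edge as $\mu_j\to0^+$. The second is the divergence of $\vec n$ in the plane of the cone.

\emph{Singular form.} If all touchings are conic and $\rho$ is analytic, then for small $(m,\gamma)\neq(0,0)$
\begin{equation}\label{eq:exact}
C=A+\frac14\sum_j\Big[X_j\,\Phi\Big(\frac{\gamma}{\mu_j}\Big)-Y_j\ln(\mu_j^2+\gamma^2)\Big].
\end{equation}
Here
\begin{equation}
\Phi(z)=\frac{\ln(1+z^2)}{z^2},\qquad\Phi(0)=1,\quad\Phi(\infty)=0 .
\end{equation}
The functions $A$, $X_j$ and $Y_j$ are analytic in $(m,\gamma^2)$ near the origin, with $A(0,0)=C_c$ and
\begin{equation}\label{eq:coef}
\begin{split}
X_j&=p_j+\mathcal O(|m|+\gamma^2),\\
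Y_j&=\tfrac12\Lambda_j\mu_j+\mathcal O(m^2+\gamma^2).
\end{split}
\end{equation}

Equation~(\ref{eq:exact}) has no remainder. With $\varrho=|m|+\gamma$, its leading part is
\begin{equation}\label{eq:shape}
C=C_c+\frac14\sum_jp_j\,\Phi(\gamma/\mu_j)+\mathcal O(\varrho\ln\varrho).
\end{equation}
At $\gamma=0$ the function $\Phi$ is constant, and only the logarithm remains:
\begin{equation}\label{eq:log}
\frac{dC_{neq}}{dm}=-\frac14\sum_j\Lambda_j\,\mu_j'(0)\ln|m|+\mathcal O(1).
\end{equation}

Reference~\cite{wsk} assumes that near each $\vec q_j$ the initial and final vectors have the same linear components $d_1,d_2$, while $d_3=m_i$ or $m$ up to quadratic terms. In that case
\begin{equation}\label{eq:wskdata}
\mu_j\simeq\Delta C_j\,m,\quad p_j=\Delta C_j\sgn m_i,\quad\Lambda_j=\frac{2}{|m_i|}.
\end{equation}
Since $\sum_j\Delta C_j=\Delta W$, Eq.~(\ref{eq:log}) reduces to Eq.~(\ref{eq:old}), and Eq.~(\ref{eq:shape}) gives Eq.~(\ref{eq:intro}). If the initial state is instead thermal, at temperature $T$ and with the chemical potential in the middle of the gap, then $\vec n=\tanh(d^i/2T)\,\hat d^{\,i}$. Both $p_j$ and $\Lambda_j$ are then multiplied by $\tanh(|m_i|/2T)$.

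\section{The notch in the Dirac model, the Haldane model and the Kitaev honeycomb model}
\label{sec:models}

\subsection{The Dirac model}

We first check the general formulas in a solvable case. Take $\vec d=(k_x,k_y,m)$ and $\vec d^{\,i}=(k_x,k_y,m_i)$ on the whole momentum plane. Equation~(\ref{eq:two}) gives
\begin{equation}
C=\int_0^\infty\frac{m\,(k^2+mm_i)\;d(k^2)}{4\sqrt{k^2+m_i^2}\,(k^2+m^2)(k^2+m^2+\gamma^2)} .
\end{equation}
Partial fractions yield
\begin{multline}\label{eq:dirac}
C=\frac m4J(m^2+\gamma^2)\\
+\frac{m^2(m_i-m)}{4\gamma^2}\big[J(m^2)-J(m^2+\gamma^2)\big],
\end{multline}
where, with $\kappa=\sqrt{m_i^2-z}$,
\begin{equation}
J(z)=\int_0^\infty\!\frac{du}{(u+z)\sqrt{u+m_i^2}}=\frac1\kappa\ln\frac{(|m_i|+\kappa)^2}{z}.
\end{equation}
For $m=-m_i>0$ and $\gamma\to0$, Eq.~(\ref{eq:dirac}) gives the single-cone value $1/6$ of Ref.~\cite{unal}. For small $z$ we have $J=|m_i|^{-1}\ln(4m_i^2/z)+\mathcal O(z\ln z)$, so that
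\begin{equation}
C=\frac{\sgn m_i}{4}\,\Phi\Big(\frac\gamma m\Big)-\frac{m\ln(m^2+\gamma^2)}{4|m_i|}+\mathcal O(m).
\end{equation}
This agrees with Eqs.~(\ref{eq:exact}) and (\ref{eq:wskdata}).

The notch is more general than the logarithm. Keep the same initial state, but let $d_1+id_2=(k_x+ik_y)^w$ and $d_3=m$ with an integer $w\geq2$. The in-plane part of $\vec n\cdot\vec d$ vanishes upon angular integration. Substituting $k^{2w}=m^2u$, we find
\begin{equation}
C_{neq}=\frac w4\int_0^\infty\frac{du}{(1+u)^2}\,\frac{m_i}{\sqrt{m_i^2+(m^2u)^{1/w}}}.
\end{equation}
The first-order expansion of the square root is justified by dominated convergence, and gives
\begin{equation}\label{eq:power}
\frac{C_{neq}}{\sgn m_i}=\frac w4-\frac{\pi\,|m|^{2/w}}{8m_i^2\sin(\pi/w)}+o\big(|m|^{2/w}\big).
\end{equation}
At $m=0$ the integrand (\ref{eq:two}) vanishes, so $C_c=0$. The logarithm is replaced by a power law, while the depth is still $\pm1/4$ times the Chern number change $w$.

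\subsection{The Haldane model}

In the conventions of Ref.~\cite{wsk}, the Haldane model has
\begin{equation}
\begin{split}
d_1+id_2&=t_1\sum_{s=1}^3e^{i\vec k\cdot\vec a_s},\\
d_3&=M-2t_2\sin\phi\sum_{s=1}^3\sin(\vec k\cdot\vec b_s),
\end{split}
\end{equation}
where $\vec a_s$ and $\vec b_s$ join nearest and next-nearest neighbors, and $t_1>0$. At the two zone corners $\vec q_\pm$ we have $\vec d=(M\mp M^c)\vec e_3$ with $M^c=3\sqrt3\,t_2\sin\phi$. When the gap closes at $\vec q_\pm$, the winding vector is $\mp\vec e_3$. The ground-state Chern number is $[\sgn(M+M^c)-\sgn(M-M^c)]/2$. We discuss three quenches.

First, start from any gapped Haldane ground state and tune $M_f$ through $M_f^c\neq0$. Then $\vec n(\vec q_+)=\sgn(M_i-M_i^c)\,\vec e_3$, and
\begin{equation}
D=-\frac14\sgn(M_i-M_i^c),\quad
\Lambda_+=\frac{2\,t_{1i}/t_{1f}}{|M_i-M_i^c|}.
\end{equation}
The depth is quantized. The coefficient of the logarithm varies continuously with the parameters and is not fixed by the initial gap alone, in line with Ref.~\cite{sw}.

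Second, start with one fermion on every site of the sublattice with potential $-M$, and none on the other. Then $\vec n=\vec e_3$ for all $\vec k$. A reciprocal lattice translation rotates $\vec d$ about $\vec e_3$ by a constant angle, so the third component of $\hat d\times d\hat d$ is periodic. By Eq.~(\ref{eq:stokes}), $\Omega_3$ integrates to zero whenever $\hat H_f$ is gapped. Hence $C_0=0$ and $C_c=-D$. For $M_f^c\neq0$ we obtain
\begin{equation}\label{eq:quarter}
\lim_{\gamma\to0}C=
\begin{cases}
0,&|M_f|\neq|M_f^c|,\\
\pm1/4,&M_f=\pm M_f^c .
\end{cases}
\end{equation}
The dc Hall conductance vanishes in both phases and is exactly $\pm e^2/4h$ on their boundary. There is no background to subtract and no small parameter.

Third, start from a ground state with Chern number $C_i$ and quench to $t_{2f}=0$. Both cones now close at $M_f=0$. There $\hat d$ lies on the equator, so $\vec\Omega=0$ and $C_c=0$. Equation~(\ref{eq:depth}) gives
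\begin{equation}\label{eq:half}
\lim_{M_f\to0}C_{neq}=\frac{\sgn(M_i+M_i^c)-\sgn(M_i-M_i^c)}{4}=\frac{C_i}{2}.
\end{equation}
This quench measures the conserved Chern number of the initial state. For $t_{1i}=t_{1f}$, Eq.~(\ref{eq:log}) gives
\begin{equation}\label{eq:graphene}
\frac{dC_{neq}}{dM_f}=\frac{\ln|M_f|}{2}\Big[\frac1{|M_i-M_i^c|}-\frac1{|M_i+M_i^c|}\Big]+\mathcal O(1),
\end{equation}
although $W=0$ on both sides.

\subsection{The Kitaev honeycomb model}

As in Ref.~\cite{wsk}, we treat the fermionic form of the Kitaev model~\cite{kitaev} as a two-band insulator,
\begin{equation}
\begin{split}
d_1&=\sin\theta_1+\sin\theta_2,\\
d_2&=2M[\sin\theta_1-\sin\theta_2-\sin(\theta_1-\theta_2)],\\
d_3&=1+\cos\theta_1+\cos\theta_2,
\end{split}
\end{equation}
with $\theta_{1,2}=(\pm\sqrt3k_x+3k_y)/2$. Two cones close at $M=0$, at $\theta_1=-\theta_2=\pm2\pi/3$. Both have $\mu_j\simeq3\sqrt3M_f$ and $p_j=\sgn M_i$. Since $d_2\equiv0$ at $M_f=0$, we have $C_c=0$, and
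\begin{equation}
C=\frac{\sgn M_i}{2}\,\Phi\Big(\frac{\gamma}{3\sqrt3M_f}\Big)+o(1).
\end{equation}
The depth is again $\pm1/4$ times the Chern number change, which is 2 here.

\section{Universal singular form of the Hall conductance in $N$-band Chern insulators}
\label{sec:proof}

We now define $\vec d$ and $\vec n$ for $N$ bands and prove Eqs.~(\ref{eq:depth}), (\ref{eq:exact}) and (\ref{eq:coef}). The touchings contribute additively, so we consider one of them and drop the index $j$.

\subsection{Reduction to the touching bands}

Let $\Pi$ project onto the two touching bands. It is analytic near $(\vec q,0)$. Let the columns of the $N\times2$ matrix $V_0$ be an orthonormal basis of its range at that point. We use the Kato--Nagy frame~\cite{kato}
\begin{equation}
V=\Pi V_0\,(V_0^\dag\Pi V_0)^{-1/2},
\end{equation}
a reduction also employed for the equilibrium problem in Ref.~\cite{fmg}. We define
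\begin{equation}
V^\dag\mathcal HV=\epsilon+\vec d\cdot\vec\sigma,\qquad
\vec n=-\Tr V^\dag\rho V\vec\sigma .
\end{equation}
With these vectors, the definitions (\ref{eq:w}) and (\ref{eq:pL}) carry over unchanged.

Write the traceless part of $V^\dag\partial_aV$ as $-\frac i2\vec{\mathcal A}_a\cdot\vec\sigma$. Since $\Pi(\partial_a\Pi)\Pi=0$, the connection $\vec{\mathcal A}_a$ vanishes at $(\vec q,0)$. Differentiating $V^\dag\mathcal HV$ shows that the traceless part of $V^\dag v_aV$ is $\mathcal D_a\vec d\cdot\vec\sigma$, with
\begin{equation}
\mathcal D_a\vec d=\partial_a\vec d+\vec{\mathcal A}_a\times\vec d .
\end{equation}

The terms of Eq.~(\ref{eq:C}) fall into three groups.

(i) Both $\alpha$ and $\beta$ belong to the pair. These terms give the first form of Eq.~(\ref{eq:two}), with $\partial_a$ replaced by $\mathcal D_a$.

(ii) $\alpha$ lies outside the pair. The sum over $\beta$ in the pair involves only $VR_\alpha V^\dag$, where
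\begin{equation}
R_\alpha=\big[(V^\dag\mathcal HV-\epsilon_\alpha)^2+4\gamma^2\big]^{-1}
\end{equation}
is analytic in $(\vec k,m,\gamma^2)$. The terms with $\beta$ outside the pair are analytic as well. This group is thus linear in $\rho$ with analytic coefficients.

(iii) $\alpha$ belongs to the pair and $\beta$ does not. The sum over $\alpha$ is the trace of an analytic matrix, built from $R_\beta$, $P_\beta$ and $v_a$, multiplied by
\begin{equation}
\sum_{\alpha=\pm}f_\alpha V^\dag P_\alpha V=\frac12\Big[\Tr\Pi\rho-\frac{(\vec n\cdot\vec d)(\vec d\cdot\vec\sigma)}{d^2}\Big].
\end{equation}

Collecting the three groups, we have near $(\vec q,0)$
\begin{equation}\label{eq:reduced}
I=\frac{\vec n\cdot\vec d}{4\pi d^2}\bigg[\frac{\vec d\cdot(\mathcal D_x\vec d\times\mathcal D_y\vec d)}{d^2+\gamma^2}+\vec\xi\cdot\vec d\bigg]+I_{\rm reg}.
\end{equation}
The vector $\vec\xi$ is analytic in $(\vec k,m,\gamma^2)$, and $I_{\rm reg}$ is linear in $\rho$ with analytic coefficients. Equation~(\ref{eq:reduced}) is exact.

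\subsection{Depth of the notch for an arbitrary touching}

Here we assume nothing about the order to which $\vec d$ vanishes. The triple product in Eq.~(\ref{eq:reduced}) equals $d^3\,\hat d\cdot(\mathcal D_x\hat d\times\mathcal D_y\hat d)$, and $\vec{\mathcal A}_a$ is bounded. Therefore
\begin{equation}\label{eq:bound}
I=\frac{d^2}{d^2+\gamma^2}\frac{\vec n\cdot\vec\Omega}{4\pi}+\mathcal O\big(1+|\partial\hat d|\big),
\end{equation}
uniformly in $m$ and $\gamma$, where $|\partial\hat d|=|\partial_x\hat d|+|\partial_y\hat d|$.

We need two bounds that are uniform in $m$. They follow from Gabrielov's finiteness theorem~\cite{gabrielov,bm}: if $\Sigma\subset\mathbb R^l\times\mathbb R^{l'}$ is bounded and semianalytic, then the number of connected components of the fiber $\{u:(u,u')\in\Sigma\}$ is bounded independently of $u'$.

Fix a small closed square $Q_{r_0}$ and a small interval of $m$. First apply the theorem to the conditions $\vec d\times\vec e=0$ and $\vec d\cdot\vec e>0$, with $m$ and the unit vector $\vec e$ as parameters. The fiber is the preimage of $\vec e$ under $\vec k\mapsto\hat d$. For almost every $\vec e$ it consists of isolated points, by Sard's theorem, so their number is uniformly bounded. By the area formula, $\int|\vec\Omega|\,d^2k$ is the integral of this number over the sphere.

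Next apply the theorem to $d_l^2=c^2d^2$ and $c\,d_l>0$ on a horizontal or vertical line. The parameters are $m$, $c\in(-1,1)$ and the position of the line. The variation of $\hat d_l$ along the line is the integral over $c$ of the number of solutions, so it too is uniformly bounded.

We conclude that, with a constant $K$ independent of $m$ and of $r\le r_0$,
\begin{equation}\label{eq:K}
\int_{Q_r}|\vec\Omega|\,d^2k\le K,\qquad
\int_{Q_r}|\partial\hat d|\,d^2k\le Kr .
\end{equation}
Moreover, the loops $\hat d(\partial Q_r)$ have bounded length.

At $m=0$, Eqs.~(\ref{eq:bound}) and (\ref{eq:K}) bound $|I|$ by an integrable function that does not depend on $\gamma$. By dominated convergence $C_c$ exists, and
\begin{equation}\label{eq:Cc}
C_c=\int d^2k\;I\big|_{m=\gamma=0}.
\end{equation}
The limit (\ref{eq:w}) also exists. Indeed, by Eq.~(\ref{eq:stokes}) the difference between two loop integrals is twice the integral of $\vec\Omega$ between the loops, and $\vec\Omega$ is absolutely integrable.

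Now take $\gamma=0$ and $m\neq0$. Let $\omega(r,m)$ be the supremum of $|\vec n(\vec k,m)-\vec n(\vec q,0)|$ on $Q_r$. Equations~(\ref{eq:stokes}), (\ref{eq:bound}) and (\ref{eq:K}) give
\begin{equation}\label{eq:inside}
\int_{Q_r}I\,d^2k=\frac{\vec n(\vec q,0)}{8\pi}\cdot\oint_{\partial Q_r}\hat d\times d\hat d+\mathcal O(r+\omega).
\end{equation}
At fixed $r$, the loop integral and the integral of $I$ outside the squares are continuous at $m=0$. We let $m\to0$ from either side, and then $r\to0$. The error vanishes because $\rho$ is continuous. The outer integral tends to Eq.~(\ref{eq:Cc}), and the loop term tends to $\vec n\cdot\vec w/4$. The upper and lower limits of $C(m,0)$ thus coincide, which proves Eq.~(\ref{eq:depth}).

\subsection{Singular form for a conic touching}

Now let the touching be conic and $\rho$ analytic. We use $\mu$ as the parameter in place of $m$. Complete $\vec\nu(\mu)$ to an analytic right-handed orthonormal basis $(\vec e_1,\vec e_2,\vec\nu)$. The components $y_l=\vec e_l\cdot\vec d$, $l=1,2$, are analytic coordinates near $\vec q$ with the same orientation as $\vec k$. They vanish at the minimum of $d$, and
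\begin{equation}
\vec d=y_1\vec e_1+y_2\vec e_2+(\mu+\zeta)\vec\nu,\qquad\zeta=y^TBy,
\end{equation}
where $B(y,\mu)$ is an analytic symmetric matrix. The further change of coordinates
\begin{equation}
x=[1+(2\mu+\zeta)B]^{1/2}y
\end{equation}
gives exactly $d^2=\mu^2+x^2$. We write $\mathcal O_l$ for terms of total degree at least $l$ in $(x,\mu)$. With $B_0=B(0,0)$,
\begin{equation}\label{eq:xy}
y=(1-\mu B_0)x+\mathcal O_3,\quad
\det\frac{\partial y}{\partial x}=1-\mu\Tr B_0+\mathcal O_2 .
\end{equation}

In these coordinates Eq.~(\ref{eq:reduced}) reads
\begin{equation}
(I-I_{\rm reg})\,d^2k=\frac{G(x,\mu,\gamma^2)\,d^2x}{4\pi d^2(d^2+\gamma^2)},
\end{equation}
with $G$ analytic. The average $\bar G$ of $G$ over the direction of $x$ is analytic in $x^2$. We set $s=\mu^2+x^2$ and denote $\bar G$, as a function of $s$, by $Z(s)$. It is jointly analytic in $(s,\mu,\gamma^2)$ near the origin.

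Fix a small $s_0>0$. The region $d^2\le s_0$ contributes
\begin{equation}\label{eq:radial}
\frac14\int_{\mu^2}^{s_0}\frac{Z(s)\,ds}{s(s+\gamma^2)} .
\end{equation}
The integral of $I_{\rm reg}$ over this region is analytic in $(m,\gamma^2)$. So is the integral of $I$ over the rest of the zone, because the spectrum is simple there and the boundary moves analytically with $m$.

The function $G$ contains two factors of $\vec d$, so $G(0,\mu,\gamma^2)$ is divisible by $\mu^2$. Since $Z(0)$ is the value of $\bar G$ at $x^2=-\mu^2$, it is divisible by $\mu^2$ as well. We can therefore write
\begin{equation}
Z(s)=\mu^2X+sY+s(s+\gamma^2)\tilde Z(s),
\end{equation}
where
\begin{equation}
X=\frac{Z(0)}{\mu^2},\qquad Y=\frac{Z(0)-Z(-\gamma^2)}{\gamma^2}.
\end{equation}
$X$ is analytic, and so are the divided differences $Y$ and $\tilde Z$. The integral (\ref{eq:radial}) is now elementary. The upper limit and the term $\tilde Z$ give analytic functions. The lower limit gives
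\begin{equation}
\frac X4\,\frac{\mu^2}{\gamma^2}\ln\Big(1+\frac{\gamma^2}{\mu^2}\Big)-\frac Y4\ln(\mu^2+\gamma^2).
\end{equation}
This proves Eq.~(\ref{eq:exact}).

It remains to expand $X$ and $Y$ at $\gamma=0$. Both $\vec d$ and $\vec{\mathcal A}_a$ are $\mathcal O_1$. The terms with $\vec{\mathcal A}_a$ and $\vec\xi$ therefore contribute only $\mathcal O_4$ to $G$. For the remaining term we use
\begin{equation}
\vec d\cdot\Big(\frac{\partial\vec d}{\partial y_1}\times\frac{\partial\vec d}{\partial y_2}\Big)
=\mu+\zeta-y\cdot\frac{\partial\zeta}{\partial y}=\mu-\zeta+\mathcal O_3 .
\end{equation}
Let $n_1,n_2,n_\nu$ be the components of $\vec n$ in our basis. Multiplying by $\vec n\cdot\vec d=\sum_ln_ly_l+n_\nu(\mu+\zeta)$, we get
\begin{equation}
G\,d^2x=\Big[(\mu-\zeta)\sum_{l=1}^2n_ly_l+n_\nu\mu^2+\mathcal O_4\Big]d^2y .
\end{equation}
We insert Eq.~(\ref{eq:xy}) and expand $\vec n$. Through third order, the terms that are even in $x$ are $p\mu^2$, a multiple of $\mu^3$, and $\mu\sum_{ll'}x_lx_{l'}\,\partial n_l/\partial y_{l'}$. The odd terms average to zero. Since $\sum_l\partial n_l/\partial y_l=\Lambda$ at the touching,
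\begin{equation}
\bar G=p\mu^2+\tfrac12\Lambda\mu x^2+\text{const}\cdot\mu^3+\mathcal O_4 .
\end{equation}
Evaluating $\bar G$ and its derivative with respect to $x^2$ at $x^2=-\mu^2$ gives $X=p+\mathcal O(\mu)$ and $Y=\frac12\Lambda\mu+\mathcal O(\mu^2)$. This is Eq.~(\ref{eq:coef}). Finally, setting $m=0$ in Eq.~(\ref{eq:exact}) and letting $\gamma\to0$ shows that $A(0,0)=C_c$.

\subsection{Touchings of higher pseudospin}
\label{sec:spin}

The line shape also holds when $2S+1$ bands touch in a pseudospin-$S$ cone. Suppose that $\rho$ is analytic and that, with $V$ now of size $N\times(2S+1)$,
\begin{equation}
V^\dag\mathcal HV=\epsilon+2\vec d\cdot\vec S+\mathcal O(\ell^2).
\end{equation}
Here $\vec d$ is an invertible linear function of $(\vec k-\vec q,m)$, and $\ell=|(\vec k-\vec q,m)|$.

The level spacings are of order $\ell$, and they differ from those of the linear model by a relative error $\mathcal O(\ell)$. The projectors, velocities and occupations differ by $\mathcal O(\ell)$. Terms involving other bands are bounded. Hence $I$ differs from the integrand of the linear model with constant $\rho$ by $\mathcal O(1/\ell)$, uniformly in $\gamma$. This difference is dominated by a multiple of $1/|\vec k-\vec q|$, so its integral is continuous at $m=\gamma=0$.

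In the linear model the velocity couples only adjacent levels, whose spacing is $2d$. The level with $\hat d\cdot\vec S=\alpha$ has $-2\alpha$ times the Berry curvature of the lower spin-$1/2$ band~\cite{berry}. Thus Eq.~(\ref{eq:two}) holds with $\vec n=-2\Tr V^\dag\rho V\vec S$, taken at the touching. Its integral over a small disk in the coordinates $y$ is $\frac p4\Phi(\gamma/\mu)+\mathcal O(\mu^2)$. We obtain Eq.~(\ref{eq:shape}) with an error $o(1)$.

If the lowest $l$ eigenstates of $\pm\vec\nu\cdot\vec S$ are filled initially and the others are empty, then $p=\pm l(2S+1-l)$. Up to a sign, this is the change of the Chern number of the lowest $l$ bands. The depth is again one quarter of that change.

\section{Quantization of the notch and topological invariants}
\label{sec:top}

By Eq.~(\ref{eq:depth}), the depth is a product of a property of $\hat H_f$ and a property of the initial state. We consider the two factors in turn.

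Call a touching planar if, for some choice of axes, $\hat d_3\to0$ as $\vec k\to\vec q$ at $m=0$. Let $\varphi$ be the phase of $d_1+id_2$, and $w$ its winding number around $\vec q$. The third component of $\hat d\times d\hat d$ is $(1-\hat d_3^2)\,d\varphi$. After integration by parts, the loop integrals of the other two components are $-2\oint\hat d_3\,d\hat d_2$ and $2\oint\hat d_3\,d\hat d_1$. The loops have bounded length, so every term containing $\hat d_3$ vanishes as $r\to0$. Therefore
\begin{equation}
\vec w=w\,\vec e_3 .
\end{equation}
Every cone is planar, with $\vec w=\vec\nu$.

Suppose also that $d_3$ has the sign of $m$ wherever $d_1=d_2=0$ near the touching. The change $\Delta C$ of the Chern number is the degree of $\hat d$ on the surface of a small flat box around $(\vec q,0)$. All preimages of $\vec e_3$ lie on the face $m>0$, and their total index is $w$. Hence $\Delta C=w$. If $\vec n(\vec q_j)=\sgn(m_{i,j})\,\vec e_3$, as for a two-band quench of the mass terms from initial values $m_{i,j}$, we obtain
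\begin{equation}\label{eq:quant}
D=\frac14\sum_j\sgn(m_{i,j})\,\Delta C_j .
\end{equation}
This holds for planar touchings of any order and needs no symmetry.

For a cone, the quantization of $\vec n\cdot\vec\nu$ can instead be protected by a rotation symmetry, for any $N$. Suppose that a unitary matrix $U$ commutes with $\rho(\vec q)$ and that
\begin{equation}
U\mathcal H(\vec q+\vec\kappa,0)U^\dag=\mathcal H(\vec q+\mathcal R\vec\kappa,0)
\end{equation}
for a rotation $\mathcal R\neq1$. On the touching pair, $U$ rotates the pseudospin. This rotation acts on the plane spanned by $\partial_x\vec d$ and $\partial_y\vec d$ as a map conjugate to $\mathcal R$. It is therefore a nontrivial rotation about $\vec\nu$, and the two eigenstates of $\vec\nu\cdot\vec\sigma$ are eigenstates of $U$ with different eigenvalues.

Assume that no other band at $\vec q$ shares these eigenvalues, which is automatic for $N=2$. The two states are then eigenvectors of $\rho(\vec q)$, and $p$ is the difference of their occupations. For a Slater determinant of Bloch states, $p\in\{0,\pm1\}$. If this holds at every cone, then
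\begin{equation}
4D\in\mathbb Z .
\end{equation}
A quadratic, translation-invariant ramp or drive that respects $U$ conserves both occupations. The depth is thus independent of the duration and shape of the quench protocol. For a thermal or interacting initial state $p_j$ need not be an integer, but $D=\frac14\sum_jp_j$ remains exact.

These results delimit the role of $W$. In Eq.~(\ref{eq:quarter}), $W$ changes while $C_{neq}$ vanishes identically, and only the notch reveals the transition. In Eqs.~(\ref{eq:half}) and (\ref{eq:graphene}), $W$ does not change, yet both a notch and a logarithm appear. These quenches lie outside the assumptions of Ref.~\cite{wsk}, which require a finite initial gap parameter common to all closing cones. In general the relevant integers are the individual $\Delta C_j$, weighted as in Eq.~(\ref{eq:quant}), and $\Delta W$ is only their unweighted sum.

Finally, the notch can be resolved at finite times, and this makes it stable. Given $\varepsilon>0$, choose a small $m_1$, then a small $\gamma$, and then a large $t_w$, such that
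\begin{equation}\label{eq:finite}
\big|C(\pm m_1,\gamma;t_w)-C(0,\gamma;t_w)-D\big|<\varepsilon .
\end{equation}
Keep the initial state fixed, and add to $\hat H_f$ a bounded on-site disorder or a finite-range density interaction of strength $\lambda$. The current operator is unchanged, and the response is a finite-time integral of a spatial sum of current commutators.

By the Lieb--Robinson bound for lattice fermions~\cite{nsy}, these commutators decay exponentially with distance for times up to $t_w$, uniformly in the system size and in $|\lambda|\le1$. The same bound, inserted in Duhamel's formula, shows that each evolved local current changes by $\mathcal O(\lambda)$ in norm. The response is therefore continuous in $\lambda$, uniformly in the system size. Equation~(\ref{eq:finite}) thus persists for $|\lambda|$ below a size-independent threshold. The threshold depends on $\varepsilon$, and we make no claim about $t_w\to\infty$ at fixed $\lambda\neq0$.

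\section{Conclusions}
\label{sec:con}

We have determined the singularity of the post-quench Hall conductance as a function of both the gap and the probe rate. Its leading part is a notch of finite depth, given by Eq.~(\ref{eq:depth}) for any isolated touching of two bands. For mass quenches, and for symmetric cones with sharp occupations, the depth is a multiple of $e^2/4h$. For cones, Eq.~(\ref{eq:exact}) gives the singular form to all orders, for any number of bands and any initial state with exponentially decaying one-body correlations. The logarithm of Refs.~\cite{wk,wsk,sw} is its subleading term, with the general coefficient (\ref{eq:log}). At higher-order touchings the logarithm can give way to a power law while the notch remains.

The long-time results concern linear response with a quadratic, translation-invariant $\hat H_f$. They exclude initial states for which $\rho$ is discontinuous at a touching, where the jumps of Ref.~\cite{sw} occur. Whether a sharp singularity survives at infinite times with disorder or interactions in $\hat H_f$ remains open.

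Equation~(\ref{eq:quarter}) suggests a direct test with cold atoms. One fills a single sublattice of a honeycomb lattice, quenches to the Haldane model, and measures the transverse current while slowly switching on a weak force. As $M_f$ is scanned, the response should vanish except in a window of width $\sim\gamma$ around each phase boundary, where it approaches $\pm e^2/4h$.

\end{document}
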